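\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The two largest eigenvalues]{A sharp bound on the two largest eigenvalues of a matrix with entries in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a real symmetric matrix of order $n$ with entries in $[a,b]$, and let $\lambda_1\ge\lambda_2>0$ be its two largest eigenvalues. We prove that
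$$
\frac{\lambda_1}{\max\{b,(b-a)/2\}}+\frac{2\lambda_2^2}{(b-a)(\lambda_1+\lambda_2)}\le n,
$$
and we find all cases of equality when $a+b>0$. This leads to a solution of a problem of Zhan for the second eigenvalue, for every interval, with an additive error less than $b-a$. For graphs, we determine all limit points of $(\lambda_1,\lambda_2)/n$, of $(\lambda_2,\lambda_3)/n$ and of $(\lambda_n,\lambda_{n-1})/n$. In particular, we find the asymptotic maximum of every linear combination of $\lambda_1$ and $\lambda_2$.
\end{abstract}

\maketitle

\section{Introduction}

All matrices in this paper are real, and graphs have no loops or multiple edges. We write $\lambda_1(A)\ge\cdots\ge\lambda_n(A)$ for the eigenvalues of a symmetric matrix $A$ of order $n$, and $\lambda_i(G)$ for those of the adjacency matrix $A(G)$ of a graph $G$. The all-ones matrix and vector are $J$ and $\1$. For $a<b$, let $\cS_n[a,b]$ be the set of symmetric matrices of order $n$ with all entries in $[a,b]$.

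Zhan~\cite{Zhan2006} found the extreme values of $\lambda_1$ and $\lambda_n$ on $\cS_n[a,b]$ and asked about the eigenvalues in between; see also his problem list~\cite{Zhan2008}.

\begin{problem}[Zhan~\cite{Zhan2006}]\label{prob:zhan}
For $2\le j\le n-1$, determine the extreme values of $\lambda_j(A)$ over $A\in\cS_n[a,b]$, and the matrices that attain them.
\end{problem}

The first case is the maximum of $\lambda_2$. For $a\ge0$, interlacing gives the sharp bound $(b-a)n/2$, the analogue of Hong's inequality $\lambda_2(G)\le n/2-1$~\cite{Hong1988}. For $a+b\le0$, the sharp bound is $(b-a)n/3$. This follows from Gr\"unbaum's conjecture on projection constants, proved in~\cite{CL2010,DL2023}, and it is closely related to Tang's theorem $\lambda_3(G)\le n/3-1$~\cite{Tang2026}. To our knowledge the answer was not known in the remaining range $-b<a<0$.

A related question concerns several eigenvalues at once. Nikiforov~\cite{Nikiforov2006} showed that the maximum of a fixed linear combination of extreme eigenvalues, over graphs of order $n$, has the form $(C+o(1))n$. For the two largest eigenvalues, this leaves the following problem.

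\begin{problem}[cf.\ Nikiforov~\cite{Nikiforov2006}]\label{prob:nik}
Given real numbers $s$ and $t$, find
\[
C(s,t):=\lim_{n\to\infty}\frac1n\max_{|V(G)|=n}\bigl(s\lambda_1(G)+t\lambda_2(G)\bigr).
\]
\end{problem}

Ebrahimi, Mohar, Nikiforov and Ahmady~\cite{EMNA2008} proved $C(1,1)\ge 8/7$ and conjectured equality. Kumar, Liu, Monterde, Pragada and Tait~\cite{KLMPT2026} recently confirmed this, using graph limits and convex optimisation.

We treat both problems by one inequality. Put
\[
c:=\frac{b-a}{2},\qquad d:=\max\{b,c\},\qquad \kappa:=\frac{a+b}{b-a}.
\]
For integers $p\ge1$ and $q\ge0$, let
\[
P(p,q):=\begin{pmatrix} bJ&bJ&aJ\\ bJ&bJ&bJ\\ aJ&bJ&bJ\end{pmatrix},
\]
where the diagonal blocks have orders $p$, $q$ and $p$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $A\in\cS_n[a,b]$. If $x=\lambda_1(A)$ and $y=\lambda_2(A)>0$, then
\begin{equation}\label{eq:main}
\frac{x}{d}+\frac{y^2}{c(x+y)}\le n.
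\end{equation}
When $a+b>0$, equality holds if and only if $A$ is permutation similar to some $P(p,q)$ with $ap+bq\ge0$.
\end{theorem}

The first consequence solves Problem~\ref{prob:zhan} for the maximum of $\lambda_2$, up to rounding. Replacing $A$ by $-A$ gives the minimum of $\lambda_{n-1}$.

\begin{corollary}\label{cor:zhan}
Let $n\ge3$, and put
\[
\omega:=\begin{cases}
1/2,& a\ge0,\\
b/(2b-a),& -b<a<0,\\
1/3,& a+b\le0.
\end{cases}
\]
Then
\[
(b-a)\lfloor\omega n\rfloor\le\max_{A\in\cS_n[a,b]}\lambda_2(A)\le(b-a)\omega n.
\]
If $-b<a<0$, the upper bound is attained only when $p=\omega n$ is an integer, and then only by matrices permutation similar to $P(p,n-2p)$.
\end{corollary}

For $a\le0$ there is no further asymptotic restriction on the pair $(\lambda_1,\lambda_2)$. By a \emph{limit point} we mean a limit along a sequence of matrices, or graphs, whose orders tend to infinity.

\begin{corollary}\label{cor:range}
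If $a\le0$, the limit points of $(\lambda_1(A),\lambda_2(A))/n$ for $A\in\cS_n[a,b]$ are exactly the pairs $(x,y)$ with
\[
0\le y\le x,\qquad \frac{x(x+y)}{d}+\frac{y^2}{c}\le x+y.
\]
\end{corollary}

For graphs we obtain three such descriptions.

\begin{theorem}\label{thm:graph}
Let $G$ be a graph on $n\ge3$ vertices, and write $\lambda_i=\lambda_i(G)$.
\begin{enumerate}
\item[(i)] We have
\[
\lambda_1+\frac{2(\lambda_2+1)^2}{\lambda_1+\lambda_2+2}\le n-1,
\]
with equality if and only if $\overline G$ consists of a $K_{p,p}$, for some $p\ge0$, and isolated vertices. The limit points of $(\lambda_1,\lambda_2)/n$ form the set
\[
\{(x,y):0\le y\le x,\ x^2+xy+2y^2\le x+y\}.
\]
\item[(ii)] If $(x,y)$ is $(\lambda_2+1,\lambda_3+1)$ or $(-\lambda_n,-\lambda_{n-1})$, and $y>0$, then
\[
x^2+xy+y^2\le\frac n2(x+y).
\]
In each of the two cases, the limit points of $(x,y)/n$ form the set
\[
\{(x,y):0\le y\le x,\ 2(x^2+xy+y^2)\le x+y\}.
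\]
\end{enumerate}
\end{theorem}

This gives a complete answer to Problem~\ref{prob:nik}.

\begin{corollary}\label{cor:nik}
If $0\le t\le3s$, then
\[
C(s,t)=\frac{3s+t+\sqrt{16s^2-8st+8t^2}}{7}.
\]
Otherwise $C(s,t)=\max\{0,s,(s+t)/2\}$.
\end{corollary}

\begin{remark}
Several known bounds correspond to single tangent lines of these regions. Part (i) contains $\lambda_1+\lambda_2\le 8n/7-2$, and hence the theorem of~\cite{KLMPT2026}. Part (ii) contains the bounds $\lambda_2\le n/2-1$ of~\cite{Hong1988}, and $\lambda_3\le n/3-1$ and $\lambda_{n-1}+\lambda_n\ge-2n/3$ of~\cite{Tang2026}. None of these results is used in the proof.
\end{remark}

We also solve Problem~\ref{prob:zhan} asymptotically for some larger indices, though not for every interval. Let
\[
\gamma_k:=\frac{k+\sqrt{k+2}}{k\,(1+\sqrt{k+2})}.
\]

\begin{theorem}\label{thm:higher}
For $2\le j\le n$ and $A\in\cS_n[a,b]$,
\[
\lambda_j(A)\le cn\,\min\Bigl\{\gamma_{j-1},\ \frac{\gamma_j}{1-\gamma_j(1-c/d)}\Bigr\}.
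\]
For fixed $a$, $b$ and $j$, this bound is attained up to $O(1)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $j\in\{2,3,4,8,24\}$ and $\kappa\ge\gamma_{j-1}$;
\item[(ii)] $j\in\{2,3,7,23\}$ and $\kappa\le 2/\bigl((j-1)\sqrt{j+2}\bigr)$.
\end{enumerate}
\end{theorem}

The first term of the minimum is the matrix form of the bound on $\lambda_j(G)$ due to Sivashankar, Tang and Wakhare~\cite{STW2026}. The new part is the second term for $a+b>0$.

Section~\ref{sec:sign} treats the interval $[-1,1]$, with weights on the indices. Section~\ref{sec:interval} reduces every other interval to this one. Graphs are considered in Section~\ref{sec:graph}, and larger indices in Section~\ref{sec:higher}. We use Cauchy interlacing, Weyl's inequalities and Ky Fan's maximum principle freely; see~\cite[\S4.3]{HJ2012}.

\section{A quadratic bound for sign matrices}\label{sec:sign}

For $x,y>0$, define
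\[
F(x,y):=\frac{x^2+xy+y^2}{x+y}=x+\frac{y^2}{x+y}=x+y-\frac{xy}{x+y}.
\]
This function is symmetric, homogeneous of degree one, and strictly increasing in each variable.

We first consider sign patterns of vectors in the plane. It is known that their two-graphs are $K_4$-free; Basso~\cite{Basso2019} used this fact in his work on projection constants. We express it as an identity between traces.

\begin{lemma}\label{lem:trace}
Let $u_1,\dots,u_N\in\R^2$ satisfy $u_i\cdot u_j\ne0$ for all $i,j$, and let $T=(t_{ij})$ with $t_{ij}=\sgn(u_i\cdot u_j)$. Let $D=\diag(w_1,\dots,w_N)$, where the $w_i$ are positive with sum $1$, and put $M=D^{1/2}TD^{1/2}$. Then
\[
\tr M^2=1,\qquad 1-4\tr M^3+3\tr M^4=0.
\]
\end{lemma}

\begin{proof}
The first identity holds because $t_{ij}^2=1$. For the second, put $\tau_{ijk}=t_{ij}t_{jk}t_{ki}$. For any indices $i,j,k,l$, distinct or not,
\begin{equation}\label{eq:four}
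(1-\tau_{ijk})(1-\tau_{ijl})(1-\tau_{ikl})=0.
\end{equation}
Otherwise $\tau_{ijk}=\tau_{ijl}=\tau_{ikl}=-1$, and the four vectors
\[
u_i,\quad -t_{ij}u_j,\quad -t_{ik}u_k,\quad -t_{il}u_l
\]
have pairwise negative inner products, which is impossible in $\R^2$.

Now expand \eqref{eq:four}. The product of all three $\tau$'s is $\tau_{jkl}$. The product of two of them is the product of signs around a $4$-cycle; for instance, $\tau_{ijk}\tau_{ijl}=t_{ik}t_{kj}t_{jl}t_{li}$. Multiply by $w_iw_jw_kw_l$ and sum over all indices. Each of the four triangles contributes $-\tr M^3$, and each of the three $4$-cycles contributes $\tr M^4$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $M$ be as in Lemma~\ref{lem:trace}, with $N\ge2$. If $x=\lambda_1(M)$ and $y=\lambda_2(M)>0$, then $F(x,y)\le1$. If equality holds, then $M$ has exactly one further nonzero eigenvalue, and it is negative.
\end{lemma}

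\begin{proof}
Write $\theta_i=\lambda_i(M)$, and define $r\ge0$ by
\[
r^2=\sum_{i\ge3}\theta_i^2=1-x^2-y^2.
\]
Let $g(\theta)=1-4\theta+3\theta^2$. Lemma~\ref{lem:trace} says that $\sum_i\theta_i^2g(\theta_i)=0$. For $i\ge3$ we have $|\theta_i|\le r$, and so $g(\theta_i)\le g(-r)$, with equality only if $\theta_i=-r$. Hence
\begin{equation}\label{eq:three}
0\le x^2g(x)+y^2g(y)+r^2g(-r)=1-4p_3+3p_4,
\end{equation}
where $p_m=x^m+y^m+(-r)^m$.

Put $s=p_1=x+y-r$. Since $p_2=1$, Newton's identities in three variables give
\[
p_3=\frac{3s-s^3}{2}-3xyr,\qquad 6p_4=s^4-6s^2+3+8sp_3.
\]
Therefore
\begin{align}
1-4p_3+3p_4&=(s-1)\Bigl(4p_3-\frac{(s+1)(5-s^2)}{2}\Bigr)\notag\\
&=(1-s)\Bigl(\frac{(1-s)^2(3s+5)}{2}+12xyr\Bigr).\label{eq:factor}
\end{align}
The last expression is negative when $s>1$. By \eqref{eq:three} we must have $s\le1$, that is, $x+y-1\le r$.

If $x+y\le1$, then $F(x,y)<1$. If $x+y>1$, then
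\[
(x+y-1)^2\le r^2=1-x^2-y^2,
\]
and this rearranges to $F(x,y)\le1$.

Finally, suppose that $F(x,y)=1$. Then $r=x+y-1>0$ and $s=1$, so \eqref{eq:factor} shows that \eqref{eq:three} is an equality. Thus every nonzero $\theta_i$ with $i\ge3$ equals $-r$. By the definition of $r$, there is exactly one of them.
\end{proof}

To pass to general matrices, we bound eigenvalues by the entrywise $\ell_1$-norm of a matrix of rank two, as in~\cite{CL2010,Tang2026}. Those papers use an orthogonal projection. Here the two eigenvectors receive different weights.

\begin{proposition}\label{prop:weighted}
Let $N\ge2$ and $S\in\cS_N[-1,1]$. Let $D=\diag(w_1,\dots,w_N)$ with all $w_i>0$, and put $M=D^{1/2}SD^{1/2}$. If $x=\lambda_1(M)$ and $y=\lambda_2(M)>0$, then
\[
F(x,y)\le w_1+\dots+w_N.
\]
If equality holds, then $S$ has entries $\pm1$, unit diagonal and rank $3$.
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\sum_i w_i=1$. Put
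\[
\alpha:=1-\frac{y^2}{(x+y)^2},\qquad \beta:=1-\frac{x^2}{(x+y)^2},
\]
so that $0<\beta\le\alpha<1$. For all $x',y'>0$, a direct expansion gives
\begin{equation}\label{eq:tangent}
F(x',y')-\alpha x'-\beta y'=\frac{(xy'-x'y)^2}{(x+y)^2(x'+y')}\ge0.
\end{equation}
In particular, $F(x,y)=\alpha x+\beta y$.

Let $\phi$ and $\psi$ be orthonormal eigenvectors of $M$ for $x$ and $y$, and set
\[
Z:=\alpha\phi\phi^T+\beta\psi\psi^T,\qquad v_i:=(\sqrt\alpha\,\phi_i,\sqrt\beta\,\psi_i)^T.
\]
Thus $z_{ij}=v_i\cdot v_j$. Let $v_i'=v_i$ if $v_i\ne0$, and let $v_i'=(1,0)^T$ otherwise. Each equation $(v_i')^THv_j'=0$ defines a hyperplane in the space of symmetric $2\times2$ matrices $H$. We can therefore choose a positive definite $H$, close to $I_2$, such that every $(v_i')^THv_j'$ is nonzero and has the sign of $z_{ij}$ whenever $z_{ij}\ne0$.

Let $T$ be the sign matrix of the vectors $u_i=H^{1/2}v_i'$, as in Lemma~\ref{lem:trace}. Put $M'=D^{1/2}TD^{1/2}$, $x'=\lambda_1(M')$ and $y'=\lambda_2(M')$. Since $Z=(\alpha-\beta)\phi\phi^T+\beta(\phi\phi^T+\psi\psi^T)$, Ky Fan's principle yields
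\begin{equation}\label{eq:chain}
F(x,y)=\tr(MZ)\le\sum_{i,j}\sqrt{w_iw_j}\,|z_{ij}|=\tr(M'Z)\le\alpha x'+\beta y'.
\end{equation}
We have $x'\le1$, because the squares of the eigenvalues of $M'$ sum to $1$. If $y'\le0$, the right side of \eqref{eq:chain} is thus at most $\alpha<1$. If $y'>0$, it is at most $F(x',y')\le1$, by \eqref{eq:tangent} and Lemma~\ref{lem:planar}. This proves the inequality.

Suppose now that $F(x,y)=1$. Then $y'>0$ and $F(x',y')=1$, and \eqref{eq:tangent} is an equality. It follows that $(x',y')=(x,y)$. By Lemma~\ref{lem:planar}, the only other nonzero eigenvalue of $M'$ is some $-r<0$. Since $\beta>0$, equality in the last step of \eqref{eq:chain} forces $\phi$ and $\psi$ to span the positive eigenspace of $M'$. If $x>y$, then $\alpha>\beta$, and it also forces $\phi^TM'\phi=x$. So in all cases
\[
M'=x\phi\phi^T+y\psi\psi^T-r\chi\chi^T
\]
for a unit vector $\chi$ orthogonal to $\phi$ and $\psi$. The diagonal entries $w_i$ of $M'$ are positive, so no $v_i$ is zero. Moreover $M'-M$ annihilates $\phi$ and $\psi$, whence
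\[
0=\sum_{i,j}(M'-M)_{ij}\,v_i^THv_j=\sum_{i,j}\sqrt{w_iw_j}\,(1-s_{ij}t_{ij})\,|v_i^THv_j|.
\]
All terms are nonnegative and all $v_i^THv_j$ are nonzero. Hence $S=T$, which has the stated properties.
\end{proof}

\section{Passage to an arbitrary interval}\label{sec:interval}

Every $A\in\cS_n[a,b]$ can be written as
\[
A=c\,(S+\kappa J),\qquad S\in\cS_n[-1,1].
\]
For $\kappa\le0$, the term $\kappa J$ can only lower the eigenvalues. For $\kappa>0$, we replace it by one additional index of suitable weight.

\begin{lemma}\label{lem:border}
Let $S$ be symmetric of order $n$, let $\kappa,\xi>0$, and put
\[
B:=S+\kappa J,\qquad h:=\frac{\kappa\xi}{1+\kappa},\qquad
M:=\begin{pmatrix}h&\sqrt h\,\1^T\\ \sqrt h\,\1&S\end{pmatrix}.
\]
Then $\lambda_i(M)\ge\min\{\lambda_i(B),\xi\}$ for $1\le i\le n$.
\end{lemma}

\begin{proof}
For $v\in\R^n$, let $\sigma=\1^Tv$ and $\tilde v=(\kappa\sigma/\sqrt h,\,v)\in\R^{n+1}$. For every real $t$,
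\begin{align}
\tilde v^T(M-tI)\tilde v&=v^T(S-tI)v+2\kappa\sigma^2+\frac{(h-t)\kappa^2\sigma^2}{h}\notag\\
&=v^T(B-tI)v+\kappa(1+\kappa)\Bigl(1-\frac t\xi\Bigr)\sigma^2.\label{eq:form}
\end{align}
Take $t=\min\{\lambda_i(B),\xi\}$. Then \eqref{eq:form} is nonnegative on the span of the first $i$ eigenvectors of $B$. The map $v\mapsto\tilde v$ is linear and injective, so the Courant--Fischer theorem gives $\lambda_i(M)\ge t$.
\end{proof}

Observe that $M=D^{1/2}\widetilde SD^{1/2}$, where $\widetilde S$ is $S$ bordered by a row and a column of ones, and $D=\diag(h,1,\dots,1)$. Next we compute with the extremal matrices.

\begin{lemma}\label{lem:P}
Let $a+b\ge0$. Then $\lambda_2(P(p,q))=(b-a)p$ if and only if $ap+bq\ge0$. In that case $P(p,q)$ gives equality in \eqref{eq:main}.
\end{lemma}

\begin{proof}
Put $n=2p+q$ and $y=(b-a)p$. Eigenvectors for nonzero eigenvalues are constant on the three blocks. The vector with block values $(1,0,-1)$ has eigenvalue $y$. On vectors with block values $(u,v,u)$, the matrix acts as
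\[
\begin{pmatrix}(a+b)p&bq\\ 2bp&bq\end{pmatrix},
\]
whose characteristic polynomial is $f(t)=t^2-(bn-y)t-bqy$. The smaller root of $f$ is nonpositive; let $x$ be the larger one. Then $\lambda_2(P(p,q))=y$ if and only if $x\ge y$, that is, if and only if
\[
f(y)=-2y(ap+bq)\le0.
\]
Since $q=n-y/c$, the equation $f(x)=0$ reads
\[
x(x+y)+\frac{by^2}{c}=bn(x+y).
\]
As $d=b$, this is equality in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $B=S+\kappa J$, and let $X=x/c$ and $Y=y/c$ be its two largest eigenvalues.

If $a+b\le0$, then $d=c$, $X\le\lambda_1(S)$ and $Y\le\lambda_2(S)$. Proposition~\ref{prop:weighted} and the monotonicity of $F$ give $F(X,Y)\le n$, which is \eqref{eq:main}.

Assume from now on that $a+b>0$, so that $d=b=c(1+\kappa)$. Apply Lemma~\ref{lem:border} with $\xi=X$. Together with Proposition~\ref{prop:weighted}, it gives
\begin{equation}\label{eq:apply}
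F(X,Y)\le F(\lambda_1(M),\lambda_2(M))\le n+h=n+\frac{\kappa X}{1+\kappa}.
\end{equation}
In other words,
\[
\frac{X}{1+\kappa}+\frac{Y^2}{X+Y}\le n,
\]
which is again \eqref{eq:main}.

Suppose that equality holds. By \eqref{eq:apply} we have $\lambda_2(M)=Y$, and $\widetilde S$ is a $\pm1$ matrix of rank $3$ with unit diagonal. Hence $U=(J-S)/2$ is the adjacency matrix of a graph. Subtracting the row of ones from the other rows of $\widetilde S$ shows that $\rank U=2$. Such a graph has no triangle and no induced $2K_2$ or $P_4$. It therefore consists of a complete bipartite graph $K_{p,p'}$ and $q\ge0$ isolated vertices.

We claim that $B$ has an eigenvector $\psi$ for $Y$ with $\1^T\psi=0$. If $X=Y$, this is clear, as the eigenspace has dimension at least two. Let $X>Y$, and let $\phi$ and $\psi$ be orthonormal eigenvectors for $X$ and $Y$. If $\1^T\psi\ne0$, then the form \eqref{eq:form} with $t=Y$ is positive definite on the span of $\phi$ and $\psi$. This gives $\lambda_2(M)>Y$, a contradiction.

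As $B=(1+\kappa)J-2U$, the claim yields $U\psi=-(Y/2)\psi$. Up to scaling, the only eigenvector of $U$ with a negative eigenvalue equals $1/\sqrt p$ on one part, $-1/\sqrt{p'}$ on the other, and $0$ elsewhere. Its entries sum to $\sqrt p-\sqrt{p'}$, so $p=p'$ and $Y=2p$. Thus $A$ is permutation similar to $P(p,q)$, and $y=(b-a)p$. Lemma~\ref{lem:P} gives $ap+bq\ge0$, and it also gives the converse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zhan}]
Since $J$ has rank one, $\lambda_2(A)\le c\lambda_1(S)\le cn$. This is the upper bound for $a\ge0$.

Let $a<0$, so that $d\le2c$. We may assume that $y=\lambda_2(A)>0$. For $x\ge y$, the derivative in $x$ of the left side of \eqref{eq:main} is at least $1/d-1/(4c)>0$. Therefore
\[
y\Bigl(\frac1d+\frac1{2c}\Bigr)\le n,
\]
that is, $y\le(b-a)\omega n$. Equality requires $x=y$ and equality in \eqref{eq:main}. If $-b<a<0$, then $A$ must be permutation similar to some $P(p,q)$ with $y=(b-a)p$, and so $p=\omega n$.

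For the lower bound, let $p=\lfloor\omega n\rfloor\ge1$. If $a+b>0$, then $q=n-2p$ satisfies $q\ge0$ and $ap+bq\ge0$, and Lemma~\ref{lem:P} applies. If $a+b\le0$, let $J_p$ be the all-ones matrix of order $p$. The matrix $aJ+(b-a)(I_3\otimes J_p)$ has $(b-a)p$ as an eigenvalue of multiplicity at least two. Extend it arbitrarily to a member of $\cS_n[a,b]$ and use interlacing.
\end{proof}

In the remaining constructions we use the doubling trick of Nikiforov~\cite{Nikiforov2015}. Let
\[
E:=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
For any symmetric $S$, the matrix $S\otimes E$ annihilates $\1$, and its nonzero eigenvalues are twice those of $S$. We write $P_0(p,q)$ for the matrix $P(p,q)$ belonging to the interval $[-1,1]$.

\begin{proof}[Proof of Corollary~\ref{cor:range}]
By interlacing with a principal submatrix of order two, $\lambda_2(A)$ is bounded below independently of $n$. Also $\lambda_1(A)\le c(1+\max\{\kappa,0\})n=dn$. With Theorem~\ref{thm:main}, this shows that all limit points lie in the stated region.

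Every point of the region has the form $\rho(x,y)$, where $0\le\rho\le1$ and $(x,y)$ lies on the arc
\[
\frac xd+\frac{y^2}{c(x+y)}=1,\qquad 0\le y\le x.
\]
Each ratio $y/x\in[0,1]$ occurs exactly once on this arc.

Let $-b\le a\le0$. By Lemma~\ref{lem:P}, the matrices $P(p,n-2p)$ with $1\le p\le\omega n$ give points of the arc. Their ratio $y/x$ is a continuous function of $p/n$, which tends to $0$ as $p/n\to0$ and equals $1$ at $p/n=\omega$. So every point of the arc is a limit point. Since $\rho P(p,q)\in\cS_n[a,b]$, so is every point of the region.

If $a+b<0$, use instead the matrices
\[
\frac{a+b}{2}J+\rho c\,\bigl(P_0(p,q)\otimes E\bigr),\qquad q\ge p,
\]
of order $n=2(2p+q)$. Their two largest eigenvalues are $2\rho c$ times those of $P_0(p,q)$, so the case $[-1,1]$ gives the result.
\end{proof}

\section{Consequences for graphs}\label{sec:graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
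(i) Complete graphs give equality. For any other graph, $\lambda_2(G)\ge0$ by interlacing, and we apply Theorem~\ref{thm:main} to $A(G)+I\in\cS_n[0,1]$. For this interval, $P(p,q)-I$ is the adjacency matrix of the complement of $K_{p,p}\cup qK_1$. This proves the inequality and its equality case.

The limit points lie in the stated set by Corollary~\ref{cor:range}. As in the proof of that corollary, the graphs just described give the whole boundary arc. Adding isolated vertices gives the rest of the set.

(ii) Let $S=2(A(G)+I)-J$ and $S'=J-2A(G)$. Both belong to $\cS_n[-1,1]$. For $i=1,2$, Weyl's inequalities give
\[
\lambda_{i+1}(G)+1\le\tfrac12\lambda_i(S),\qquad -\lambda_{n+1-i}(G)\le\tfrac12\lambda_i(S').
\]
In both cases Proposition~\ref{prop:weighted} and the monotonicity of $F$ yield $F(x,y)\le n/2$, as required. The same inequalities give $x\le n/2$. Also $y$ is bounded below independently of $n$, by interlacing with a subgraph on three vertices. Hence the limit points lie in the stated set.

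For the converse, let $q\ge p\ge1$ and $n=2(2p+q)$. Let $x_0\ge y_0$ be the two largest eigenvalues of $P_0=P_0(p,q)$. Then $x_0\le n/2$, and $F(x_0,y_0)=n/2$ by Lemma~\ref{lem:P}. The matrices
\[
\tfrac12(J+P_0\otimes E)-I\qquad\text{and}\qquad\tfrac12(J-P_0\otimes E)
\]
are adjacency matrices of graphs. The first has $(\lambda_2+1,\lambda_3+1)=(x_0,y_0)$, and the second has $(-\lambda_n,-\lambda_{n-1})=(x_0,y_0)$. The ratios $y_0/x_0$ are dense in $[0,1]$, so these graphs give the boundary arc. Adding isolated vertices again gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nik}]
The graphs used in part (i) exist for every order. Hence $C(s,t)$ is the maximum of $sx+ty$ over the set in Theorem~\ref{thm:graph}(i). This set is the convex hull of the origin and the arc from $(1,0)$ to $(1/2,1/2)$ of the ellipse
\[
\Bigl(x-\frac37\Bigr)^2+\Bigl(x-\frac37\Bigr)\Bigl(y-\frac17\Bigr)+2\Bigl(y-\frac17\Bigr)^2=\frac27.
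\]
Along the arc, the direction of the outer normal turns from $(1,0)$ to $(1,3)$. If $0\le t\le3s$, the maximum is therefore the support function of the ellipse, namely
\[
\frac{3s+t}{7}+\sqrt{\frac27\cdot\frac47\,(2s^2-st+t^2)}.
\]
For all other $(s,t)$, it is attained at the origin or at an end of the arc.
\end{proof}

\section{Eigenvalues of larger index}\label{sec:higher}

We need two known facts. The first is the bound on maximal projection constants proved by Der\k{e}gowska and Lewandowska~\cite{DL2023}, in the following form. If $Q=(q_{ij})$ is an orthogonal projection of rank $k$ on $\R^N$, and $w_1,\dots,w_N\ge0$, then
\[
\sum_{i,j}\sqrt{w_iw_j}\,|q_{ij}|\le k\gamma_k\sum_iw_i.
\]
(For $k=1$ this is the Cauchy--Schwarz inequality.) Taking $Q$ to project onto the first $k$ eigenvectors, we get
\begin{equation}\label{eq:DL}
\lambda_k(D^{1/2}SD^{1/2})\le\gamma_k\tr D
\end{equation}
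for every $S\in\cS_N[-1,1]$ and every positive diagonal matrix $D$.

The second fact is that, for $k\in\{2,3,7,23\}$, there are $N=k(k+1)/2$ unit vectors in $\R^k$ that form a tight frame and have pairwise inner products $\pm1/\sqrt{k+2}$; see~\cite{LS1973}. Their Gram matrix has $N/k$ as an eigenvalue of multiplicity $k$. Hence its sign matrix $T$ has the eigenvalue
\[
\ell:=1+\frac{(k-1)\sqrt{k+2}}{2}=\gamma_kN
\]
with multiplicity $k$. After changing the signs of some vectors, we may assume that the first row of $T$ consists of ones. For $k=1$, we take $T=(1)$ and $\ell=N=1$.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Write $A=cB$ with $B=S+\kappa J$, and put $\xi=\lambda_j(B)$. We may assume that $\xi>0$. Since $J$ has rank one, \eqref{eq:DL} gives $\xi\le\lambda_{j-1}(S)\le\gamma_{j-1}n$.

If $\kappa\le0$, then $d=c$ and $\xi\le\lambda_j(S)\le\gamma_jn$. If $\kappa>0$, then $\kappa/(1+\kappa)=1-c/d$, and Lemma~\ref{lem:border} and \eqref{eq:DL} give
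\[
\xi\le\lambda_j(M)\le\gamma_j\bigl(n+(1-c/d)\,\xi\bigr).
\]
The upper bound follows.

By interlacing, it suffices to prove sharpness for a sequence of orders with bounded gaps. Let $m\ge1$, and consider $S=T\otimes J_m\otimes E$, of order $n=2mN$. It has $k$ independent eigenvectors orthogonal to $\1$ with eigenvalue $\gamma_kn$, and $S\1=0$. Hence $\lambda_k(S+\kappa J)\ge\gamma_kn$ for all $\kappa$, and $\lambda_{k+1}(S+\kappa J)\ge\gamma_kn$ for $\kappa\ge\gamma_k$. Taking $k=j-1$ proves (i), and taking $k=j$ proves (ii) for $\kappa\le0$.

It remains to consider $k=j$ and $0<\kappa\le1/(\ell-1)$. Put
\[
h:=\Bigl\lfloor\frac{\kappa\ell m}{1+\kappa}\Bigr\rfloor\le m,\qquad \kappa':=\frac{h}{\ell m-h}\le\kappa.
\]
Form $S$ from $T$ by taking $m-h$ copies of the first index and $m$ copies of every other index. Its order is $n=mN-h$. Given $f$ with $Tf=\ell f$, let $v\in\R^n$ take the value $f_i$ on the copies of $i$. The first row of $T$ shows that $\sum_if_i=\ell f_1$. As $\ell>1$, the map $f\mapsto v$ is injective even when $h=m$. Moreover,
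\[
Sv=\ell m\,v-hf_1\1,\qquad \1^Tv=(\ell m-h)f_1,
\]
and so $(S+\kappa'J)v=\ell m\,v$. Therefore
\[
\lambda_j(S+\kappa J)\ge\lambda_j(S+\kappa'J)\ge\ell m=\frac{\gamma_jn}{1-\gamma_j(1-c/d)}-O(1),
\]
which finishes the proof of (ii).
\end{proof}

\begin{remark}
For $j=3$, Theorem~\ref{thm:higher} is asymptotically sharp for every interval except possibly those with
\[
-\frac{3-\sqrt5}{2}\,b<a<-\frac b5.
\]
We do not know the answer in this range. For $j=2$, Corollary~\ref{cor:zhan} determines the maximum exactly when $\omega n$ is an integer, and only to within $b-a$ otherwise.
\end{remark}

\end{document}
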